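\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ndeg}{\mathit{ndeg}}
\newcommand{\rdeg}{\mathit{rdeg}}
\newcommand{\nrank}{\mathit{nrank}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\mon}{\mathit{mon}}
\newcommand{\mbs}{\mathit{mbs}}
\newcommand{\bs}{\mathit{bs}}
\newcommand{\NQ}{\mathit{NQ}}
\newcommand{\NQcc}{\mathit{NQcc}}
\newcommand{\Ncc}{\mathit{Ncc}}
\newcommand{\Dcc}{\mathit{Dcc}}
\newcommand{\IND}{\mathrm{IND}}

\title{Nondeterministic Quantum Communication Complexity\\ of Composed Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondeterministic quantum protocol for a two-party function $F$ must accept with some positive probability when $F=1$ and must never accept when $F=0$. De Wolf asked whether cheap protocols of this kind for both $F$ and its complement force a cheap deterministic protocol. We introduce a lower bound method for the model and prove two theorems with it. The first is a lifting theorem. If an $n$-bit function has nondeterministic quantum query complexity $d$, then its composition with the $m$-bit index function has nondeterministic quantum communication complexity $d\log m$, up to an additive $\log\binom nd+2$. The underlying rank bound holds in every characteristic. The second theorem answers the polynomial form of de Wolf's question, up to logarithmic factors, for every function of the form $f(x\wedge y)$. If such a function and its complement have $q$-qubit nondeterministic protocols, then its communication matrix has rank $n^{O(q^3\log q)}$ and it has a deterministic protocol with $O(q^9\log^3q\,\log^2 n)$ bits. The question for arbitrary functions, which contains the log-rank conjecture, remains open.
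\end{abstract}

\section{Introduction}

\subsection{Motivation}

In classical query and communication complexity, a total function that has cheap nondeterministic algorithms for both of its values also has a cheap deterministic algorithm. De Wolf~\cite{dW} asked whether this remains true when the nondeterminism is quantum. In his model an algorithm computes a function if the inputs that it accepts with nonzero probability are exactly the 1-inputs. He showed that its cost is an algebraic quantity. The query complexity $\NQ(f)$ is the least degree $\ndeg(f)$ of a polynomial with the same zeros as $f$. The communication complexity $\NQcc(F)$ is essentially the logarithm of the least rank $\nrank(F)$ of a matrix with the same zeros as $F$. Writing $D$ and $\Dcc$ for the deterministic complexities and a bar for the complement, his two questions were
\begin{equation}\label{eq:questions}
D(f)\stackrel{?}{=}O\bigl(\NQ(f)\,\NQ(\overline f)\bigr),
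\qquad
\Dcc(F)\stackrel{?}{=}O\bigl(\NQcc(F)\,\NQcc(\overline F)\bigr).
\end{equation}

Kothari, Kovacs-Deak, Wang, and Yang~\cite{KKWY} recently proved a polynomial version of the first bound; the product bound itself is open~\cite{RS26}. The second question is harder, since even a polynomial version implies the log-rank conjecture. It is also hard for a reason of its own. A matrix with the same zeros as $F$ can have arbitrary nonzero entries, of wildly different sizes, so methods that bound the rank of $F$ or of matrices close to $F$ say nothing about it. The two standard tools are triangular submatrices~\cite{dW} and sign-rank, which is at most $\nrank(F)^2+1$ (see~\cite{GHIS}). Neither tool is known to turn an arbitrary lower bound on $\ndeg$ into a lower bound on $\nrank$.

We give a method that does. A lower bound on $\ndeg(f)$ yields a polynomial of less than full degree that singles out one 1-input of $f$. Multiplying the unknown matrix entry by entry with values of this polynomial erases every entry we know nothing about, and leaves a nonsingular diagonal matrix. A dimension count then bounds the rank.

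The count is of the kind that Haemers and Alon used for the Shannon capacity~\cite{Haemers,Alon} and that Smolensky used for circuits~\cite{Smolensky}. Carrying a degree lower bound over to a matrix by means of a dual polynomial is the idea behind the methods of Sherstov~\cite{Sherstov} and Shi and Zhu~\cite{SZ}. Those methods take an inner product with the dual. We take an entrywise product, so the sizes of the entries never matter.

\subsection{From queries to communication}

A lifting theorem determines the communication complexity of a composed function from the query complexity of the outer function. The usual inner function is the index function $\IND_m$, where Alice holds a position in $[m]$ and Bob holds a string of $m$ bits. For $m$ a suitable polynomial in the number $n$ of variables of $f$, it is known that
\[
\Dcc(f\circ\IND_m)=\Theta(D(f)\log m)
\]
\cite{RM,GPW}. There are similar theorems for classical nondeterminism~\cite{GLMWZ}, for rank over any field~\cite{PR}, and for approximate rank~\cite{Sherstov}. Lower bounds on threshold degree lift to sign-rank when they come with a smooth dual witness~\cite{RazS}. We know of no earlier lifting theorem for nondeterministic quantum protocols. In section~\ref{sec:lift} we prove that every nonconstant $f$ with $d=\ndeg(f)$ satisfies
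\[
m^d\Big/\binom nd\ \le\ \nrank(f\circ\IND_m)\ \le\ m^d\binom nd .
\]
For $m\ge n^2$ this gives
\[
\NQcc(f\circ\IND_m)=\Theta(\NQ(f)\log m),
\]
and the implied constants tend to 1 as $\log m/\log n$ grows. So de Wolf's two characterizations describe the same quantity on composed functions. The proof needs no regularity assumption on $f$, and it works in every characteristic.

\subsection{Nondeterministic versus deterministic communication}

An \emph{AND-function} is a function $F(x,y)=f(x\wedge y)$ with $x,y\in\B^n$ and $f$ total. The class contains disjointness and inner product. It also contains de Wolf's example $|x\wedge y|\ne1$, for which $\NQcc$ is logarithmic and the classical nondeterministic complexity $\Ncc$ is linear. Two general results are known for AND-functions. Knop, Lovett, McGuire, and Yuan~\cite{KLMY} proved the log-rank conjecture for them up to a factor $\log n$. Bhattacharya, Byramji, Chattopadhyay, Dahiya, and Lovett~\cite{BBCDL} proved that their deterministic and bounded-error quantum complexities are polynomially related, up to polylogarithmic factors in $n$. Neither result covers nondeterministic quantum protocols.

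Let $q$ be the larger of $\NQcc(F)$ and $\NQcc(\overline F)$. In section~\ref{sec:det} we prove that every AND-function satisfies
\[
\log\rank(F)=O(q^3\log q\,\log n)
\qquad\text{and}\qquad
\Dcc(F)=O(q^9\log^3q\,\log^2n).
\]
The first bound is a communication analogue of the theorem of~\cite{KKWY} that degree is polynomial in rational degree, and its exponent 3 cannot be lowered below 2. The second bound shows that $\Dcc(F)$ and $q$ are polynomially related for all AND-functions, up to logarithmic factors in $n$. For compositions with an index function of constant size we obtain a polynomial relation with no dependence on $n$.

These results fall short of~\eqref{eq:questions} in two ways. They give polynomial bounds in place of the product, and they do not cover arbitrary two-party functions.

\section{Lifting nondeterministic quantum query complexity}\label{sec:lift}

\subsection{Polynomials and matrices}

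Logarithms are to base 2, and we identify a string in $\B^n$ with the set of positions of its ones. We work over $\mathbb C$, except that Lemma~\ref{lem:dual} and Theorem~\ref{thm:lift} hold over any infinite field $\F$. Every function $p:\B^n\to\F$ is given by a unique multilinear polynomial, in which the monomial $\prod_{i\in T}z_i$ has coefficient
\begin{equation}\label{eq:moebius}
\sum_{z\subseteq T}(-1)^{|T|-|z|}p(z).
\end{equation}
We write $\deg(p)$ for its degree and $\mon(p)$ for its number of monomials.

For $f:\B^n\to\B$, the \emph{nondeterministic degree} $\ndeg(f)$ is the least degree of a polynomial whose zeros in $\B^n$ are exactly the 0-inputs of $f$. The \emph{rational degree} is $\rdeg(f)=\max\{\ndeg(f),\ndeg(\overline f)\}$. Real and complex coefficients give the same values, because $\operatorname{Re}p+t\operatorname{Im}p$ has the same zeros in $\B^n$ as $p$ for all but finitely many real $t$.

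We regard a function $F:X\times Y\to\B$ on finite sets as a matrix. A \emph{nondeterministic matrix} for $F$ is a matrix with its zeros in the same places as $F$, and $\nrank(F)$ is the least rank of such a matrix. Deleting or repeating rows and columns does not increase $\nrank$. The following theorem is all we need to know about quantum algorithms.

\begin{theorem}[de Wolf~\cite{dW}]\label{thm:dW}
For nonconstant $f$ and $F$ we have $\NQ(f)=\ndeg(f)$ and $\NQcc(F)=\lceil\log\nrank(F)\rceil+1$.
\end{theorem}

We abbreviate
\[
q(F)=\max\{\NQcc(F),\ \NQcc(\overline F),\ 2\},
\]
so that $\nrank(F)+\nrank(\overline F)\le2^{q(F)}$. The second result we import concerns decision trees.

\begin{theorem}[Kothari, Kovacs-Deak, Wang, and Yang~\cite{KKWY}]\label{thm:KKWY}
There is an absolute constant $C$ such that every $g:\B^k\to\B$ with $k\ge2$ satisfies $D(g)\le C\,\rdeg(g)^3\log k$.
\end{theorem}

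If $V$ and $W$ are spaces of functions on the same set, then $V\cdot W$ denotes the span of the pointwise products $vw$ with $v\in V$ and $w\in W$. Products of basis elements span this space, so
\begin{equation}\label{eq:product}
\dim(V\cdot W)\le\dim V\cdot\dim W.
\end{equation}

\subsection{Dual polynomials}

If $\ndeg(f)$ is large, then some 1-input can be separated from all other 1-inputs by a polynomial whose degree is correspondingly far below $n$. This is a form of the duality of Reed--Muller codes.

\begin{lemma}\label{lem:dual}
Let $f:\B^n\to\B$ and $1\le d\le\ndeg(f)$. There are a 1-input $z^*$ and a polynomial $c$ of degree at most $n-d$ such that $c(z^*)=1$ and $c(z)=0$ for every other 1-input $z$.
\end{lemma}

\begin{proof}
Let $P$ be the space of multilinear polynomials of degree less than $d$, and let $I\subseteq P$ consist of those that vanish on $f^{-1}(0)$. Since $\ndeg(f)\ge d$, every member of $I$ vanishes at some 1-input. A vector space over an infinite field is not a finite union of proper subspaces. Hence there is a single 1-input $z^*$ at which all members of $I$ vanish.

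As a linear functional on $P$, evaluation at $z^*$ is therefore a linear combination of evaluations at 0-inputs. In other words, there is a function $\lambda:\B^n\to\F$ that equals 1 at $z^*$, vanishes at all other 1-inputs, and satisfies
\[
\sum_z\lambda(z)p(z)=0\qquad\text{for all }p\in P.
\]
Put $c(z)=(-1)^{|z|-|z^*|}\lambda(z)$. This function has the required values. By~\eqref{eq:moebius}, the coefficient of the monomial $T$ in $c$ is
\[
(-1)^{|T|-|z^*|}\sum_{z\subseteq T}\lambda(z)=(-1)^{|T|-|z^*|}\sum_z\lambda(z)\prod_{i\notin T}(1-z_i).
\]
If $|T|>n-d$, the last product belongs to $P$ and the coefficient is 0.
\end{proof}

\subsection{Algebraic characterization}

In the function $f\circ\IND_m$, Alice holds $x\in[m]^n$ and Bob holds strings $y_1,\dots,y_n\in\B^m$. They want to compute $f(z(x,y))$, where
\[
z(x,y)=(y_1(x_1),\dots,y_n(x_n)).
\]

\begin{theorem}\label{thm:lift}
Let $f:\B^n\to\B$ be nonconstant and let $m\ge2$. Over any infinite field, with $d=\ndeg(f)$,
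\[
m^d\Big/\binom nd\ \le\ \nrank(f\circ\IND_m)\ \le\ m^d\binom nd .
\]
\end{theorem}

\begin{proof}
Let $W_j$ be the span of the functions on $[m]^n$ that depend on at most $j$ coordinates, so that $\dim W_j\le\binom njm^j$. If $p$ is a polynomial of degree at most $j$ and $y$ is fixed, then the function $x\mapsto p(z(x,y))$ lies in $W_j$.

\emph{Upper bound.} Let $p$ be a polynomial of degree $d$ with the same zeros as $f$. Then $p(z(x,y))$ is a nondeterministic matrix for $f\circ\IND_m$, and all its columns lie in $W_d$.

\emph{Lower bound.} Let $M$ be a nondeterministic matrix for $f\circ\IND_m$, and let $V$ be its column space. Take $z^*$ and $c$ from Lemma~\ref{lem:dual}. For each $b\in[m]^n$ define an input $y^b$ for Bob by
\[
y^b_i(s)=\begin{cases}z^*_i&\text{if }s=b_i,\\ 1-z^*_i&\text{if }s\ne b_i.\end{cases}
\]
Then $z(x,y^b)=z^*$ if and only if $x=b$. Consider the function
\[
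\phi_b(x)=M(x,y^b)\cdot c(z(x,y^b)),
\]
which lies in $V\cdot W_{n-d}$. At $x=b$ both factors are nonzero. If $x\ne b$, then $z(x,y^b)$ is either a 0-input, where the first factor vanishes, or a 1-input other than $z^*$, where the second factor vanishes. Thus $\phi_b$ is nonzero at $b$ and nowhere else, and the $m^n$ functions $\phi_b$ are linearly independent. By~\eqref{eq:product},
\[
m^n\le\rank(M)\cdot\binom nd m^{n-d}.\qedhere
\]
\end{proof}

The lower bound uses only strings $y_i$ of weight 1 or $m-1$. The theorem therefore also holds for the inner function $[a=b]\oplus\sigma$, where Alice holds $a\in[m]$ and Bob holds $b\in[m]$ and a bit $\sigma$. Both inputs then have $O(\log m)$ bits.

\subsection{Some consequences}

Theorems~\ref{thm:dW} and~\ref{thm:lift} together give the lifting theorem for quantum protocols.

\begin{corollary}\label{cor:lift}
For every nonconstant $f:\B^n\to\B$ with $d=\NQ(f)$, and every $m\ge2$,
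\[
\bigl|\,\NQcc(f\circ\IND_m)-d\log m\,\bigr|\le\log\binom nd+2 .
\]
\end{corollary}

Since $\binom nd\le\min\{n^d,(en/d)^d\}$, the communication complexity is $\Theta(d\log m)$ as soon as $m\ge n^2$ or $m\ge(en/d)^2$. In particular, a constant $m$ suffices when $d=\Omega(n)$. We can also bound the deterministic complexity.

\begin{corollary}\label{cor:cubic}
If $F=f\circ\IND_m$ is nonconstant and $m\ge n^2\ge4$, then $\Dcc(F)=O(q(F)^3)$.
\end{corollary}

\begin{proof}
Applying Theorem~\ref{thm:lift} to $f$ and to $\overline f$ gives $\rdeg(f)\le2q(F)/\log m$. Alice and Bob can simulate one query with $\lceil\log m\rceil+1$ bits. By Theorem~\ref{thm:KKWY}, the whole simulation costs $O(q(F)^3\log n/\log^2m)$ bits.
\end{proof}

Theorem~\ref{thm:lift} also applies in positive characteristic, where sign-rank is not available. As an example, take any infinite field of characteristic other than 2, and let $p$ have the same zeros as parity on $n$ bits. Then $(-1)^{|z|}p=-p$, so the Fourier support of $p$ is closed under complementation and $\deg(p)\ge n/2$. Parity composed with $\IND_8$ is a submatrix of the inner product function on $8n$ bits. That function therefore has nondeterministic rank at least $8^{n/2}/2^n=2^{n/2}$.

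\section{Relation to deterministic communication complexity}\label{sec:det}

\subsection{Columns that depend on few variables}

In section~\ref{sec:lift}, Bob could steer his string so that the special input $z^*$ appeared exactly where we wanted it. In an AND-function he cannot. We will instead find many columns, each computing a hard function of a different set of Alice's bits, with no control over the special inputs of these functions. The Sauer--Shelah lemma makes up for this.

A family $\mathcal A\subseteq\B^n$ \emph{shatters} a set $U\subseteq[n]$ if every pattern in $\B^U$ is the restriction of some member of $\mathcal A$.

\begin{lemma}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{lem:sauer}
If $\mathcal A\subseteq\B^n$ shatters no set of size $k$, then $|\mathcal A|\le\sum_{i<k}\binom ni$.
\end{lemma}

\begin{theorem}\label{thm:junta}
Let $k,d\ge1$ and $K\ge6k$, and let $G$ be a Boolean matrix with rows indexed by $u\in\B^K$. Suppose that for every $k$-element set $U\subseteq[K]$, some column of $G$ has the form $u\mapsto g_U(u_U)$, where $g_U:\B^U\to\B$ has $\rdeg(g_U)\ge d$. Then
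\[
\nrank(G)+\nrank(\overline G)\ge2^{d-2}.
\]
\end{theorem}

\begin{proof}
Fix nondeterministic matrices of least rank for $G$ and $\overline G$, and let $V$ be the sum of their column spaces. We show that $\dim V\ge2^{d-2}$.

For each $U$, one of $g_U$ and $\overline{g_U}$ has nondeterministic degree at least $d$. Let $v_U\in V$ be the corresponding column of the corresponding matrix. Lemma~\ref{lem:dual} gives a pattern $z_U\in\B^U$ and a polynomial $c_U$ of degree at most $k-d$ in the variables of $U$ such that, for all $u\in\B^K$,
\begin{equation}\label{eq:isolate}
v_U(u)\,c_U(u)\ne0\quad\text{if and only if}\quad u_U=z_U .
\end{equation}

Next we choose a base point $a\in\B^K$. For $J\subseteq[K]$, let $a^J$ be $a$ with the bits in $J$ flipped. Call a set $J$ of size $2k$ \emph{good} if it has a $k$-element subset $U$ with $(a^J)_U=z_U$. For fixed $J$, consider the family
\[
\mathcal A_J=\{w\in\B^J : w_U\ne z_U\text{ for all $k$-element sets }U\subseteq J\}.
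\]
It misses one pattern on every $k$-element subset of $J$, so it shatters none of them. By Lemma~\ref{lem:sauer},
\[
|\mathcal A_J|\le\sum_{i<k}\binom{2k}i\le2^{2k-1}.
\]
If $a$ is uniformly random, then $(a^J)_J$ is uniform in $\B^J$, so $J$ is good with probability at least $1/2$. Fix an $a$ for which at least half of the $\binom K{2k}$ sets $J$ are good.

For each good $J$, pick a subset $U$ that witnesses this and define
\[
\phi_J(u)=v_U(u)\,c_U(u)\prod_{i\in J\setminus U}(u_i-a_i).
\]
We evaluate $\phi_J$ at $a^{J'}$, where $|J'|=2k$. The pattern $z_U$ differs from $a$ in every position of $U$. By~\eqref{eq:isolate}, the product of the first two factors is therefore nonzero exactly when $U\subseteq J'$. The remaining product is nonzero exactly when $J\setminus U\subseteq J'$. Hence $\phi_J(a^{J'})\ne0$ if and only if $J'=J$, and the functions $\phi_J$ are linearly independent.

Each $\phi_J$ is a member of $V$ times a multilinear polynomial of degree at most $2k-d$. By~\eqref{eq:product},
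\[
\frac12\binom K{2k}\le\dim V\cdot\sum_{i\le2k-d}\binom Ki .
\]
Because $K\ge6k$, we have $\binom K{i-1}\le\frac12\binom Ki$ for $1\le i\le2k$. The sum on the right is thus at most $2^{1-d}\binom K{2k}$, which gives $\dim V\ge2^{d-2}$.
\end{proof}

A function of $k$ bits is \emph{evasive} if its decision tree complexity is $k$. This is the case if it has degree $k$, and also if it has an input at which every bit is sensitive. An \emph{evasive system of order $K$} in a two-party function $F$ consists of inputs $x(u)$ for Alice, one for each $u\in\B^K$, and inputs $y(U)$ for Bob, one for each nonempty $U\subseteq[K]$. We require that $F(x(u),y(U))$ depend only on $u_U$ and be an evasive function of these $|U|$ bits.

\begin{corollary}\label{cor:evasive}
If $F$ has an evasive system of order $K$, then $K=O(q^3\log q)$, where $q=q(F)$.
\end{corollary}

\begin{proof}
We may assume $K\ge12$. Put $k=\lfloor K/6\rfloor$, and apply Theorem~\ref{thm:junta} to the matrix $G(u,U)=F(x(u),y(U))$. Since $\nrank(G)+\nrank(\overline G)\le2^q$, some $k$-element set $U$ has $\rdeg(g_U)\le q+2$. This $g_U$ is evasive, so Theorem~\ref{thm:KKWY} gives $k\le C(q+2)^3\log k$. Hence $k=O(q^3\log q)$.
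\end{proof}

\subsection{AND-functions}

Throughout this subsection, $f:\B^n\to\B$ is nonconstant, $n\ge2$, $F(x,y)=f(x\wedge y)$, and $q=q(F)$. Buhrman and de Wolf~\cite{BdW} showed that $\rank(F)=\mon(f)$. To bound this number we turn a large set of monomials into many restrictions of full degree. That step follows an idea of Chattopadhyay, Dahiya, and Lovett~\cite{CDL} and of~\cite{BBCDL}, where it is used for approximate measures.

\begin{theorem}\label{thm:rank}
$\log\rank(F)=O(q^3\log q\,\log n)$.
\end{theorem}

\begin{proof}
View the monomials of $f$ as a family of subsets of $[n]$, and let $S$ be a largest set that this family shatters. By Lemma~\ref{lem:sauer}, $\mon(f)\le(n+1)^{|S|}$. By Corollary~\ref{cor:evasive}, it suffices to find an evasive system of order $|S|$.

For $u\in\B^S$, let $x(u)$ equal $u$ on $S$ and equal 1 outside $S$. Given $U\subseteq S$, set the variables of $S\setminus U$ to 0, and regard $f$ as a polynomial in the variables of $U$ whose coefficients are polynomials in the variables outside $S$. Some monomial of $f$ meets $S$ in exactly $U$, so the coefficient of $\prod_{i\in U}z_i$ is a nonzero multilinear polynomial. Choose an assignment $\beta\in\B^{[n]\setminus S}$ at which it is nonzero. Let $y(U)$ equal 1 on $U$, 0 on $S\setminus U$, and $\beta$ outside $S$.

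The string $x(u)\wedge y(U)$ equals $u_U$ on $U$, 0 on $S\setminus U$, and $\beta$ outside $S$. So $F(x(u),y(U))$ is a function of $u_U$ of degree $|U|$, and it is evasive.
\end{proof}

Theorem~\ref{thm:rank} and the main theorem of~\cite{KLMY} already imply that $\Dcc(F)$ is polynomial in $q$ and $\log n$. We get a smaller exponent by bounding one of the parameters in their proof directly. Call a set $B$ \emph{sensitive at} $w\subseteq[n]$ if $B\cap w=\emptyset$ and $f(w\cup B)\ne f(w)$. The \emph{monotone block sensitivity} $\mbs(f)$ is the largest number of pairwise disjoint sets that are sensitive at a common point.

\begin{lemma}\label{lem:mbs}
$\mbs(f)=O(q^3\log q)$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_K$ be pairwise disjoint and sensitive at $w$. Put
\[
x(u)=w\cup\bigcup_{i:\,u_i=1}B_i,\qquad y(U)=w\cup\bigcup_{i\in U}B_i .
\]
Then $F(x(u),y(U))$ depends only on $u_U$, and each of these bits is sensitive at the all-zero input. This is an evasive system of order $K$, and Corollary~\ref{cor:evasive} applies.
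\end{proof}

The next lemma combines three steps from~\cite{KLMY}. We prove it in the appendix for completeness.

\begin{lemma}[see~\cite{KLMY}]\label{lem:KLMY}
$\Dcc(F)=O\bigl(\mbs(f)^2\,\log(2\,\mon(f))\,\log n\bigr)$.
\end{lemma}

Substituting Theorem~\ref{thm:rank} and Lemma~\ref{lem:mbs} into Lemma~\ref{lem:KLMY} gives the main result of this section. A deterministic protocol is a nondeterministic protocol for both $F$ and $\overline F$, so the two measures are polynomially related up to the factor $\log^2n$.

\begin{theorem}\label{thm:and}
Every AND-function $F$ satisfies $\Dcc(F)=O(q^9\log^3q\,\log^2n)$, where $q=q(F)$.
\end{theorem}

\subsection{Inner functions of constant size}

Corollary~\ref{cor:cubic} needs $m$ to grow with $n$. Evasive systems remove this restriction at the price of a larger exponent.

\begin{theorem}\label{thm:small}
Let $f$ be nonconstant, $m\ge2$, $F=f\circ\IND_m$, and $q=q(F)$. Then $D(f)=O(q^6\log^2q)$, and hence $\Dcc(F)=O(q^6\log^2q\,\log m)$.
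\end{theorem}

\begin{proof}
Passing to a submatrix, we may assume $m=2$ and regard each $x_i$ as a bit. By his choice of $y_i$, Bob can make $y_i(x_i)$ equal to $0$, $1$, $x_i$, or $1-x_i$. Midrij\=anis~\cite{Mid} proved that $D(f)\le\bs(f)\deg(f)$, where $\bs(f)$ is the ordinary block sensitivity. By Corollary~\ref{cor:evasive}, it suffices to find evasive systems of orders $\deg(f)$ and $\bs(f)$.

For the first, let $S$ be a monomial of $f$ of largest degree. Alice's input equals $u\in\B^S$ on $S$ and 0 elsewhere. For $U\subseteq S$, regard $f$ as a polynomial in the variables of $U$. The coefficient of $\prod_{i\in U}z_i$ is a nonzero polynomial in the other variables. Bob fixes those variables to an assignment that makes it nonzero, and lets Alice's bits through on $U$. The resulting function of $u_U$ has full degree.

For the second, let $B_1,\dots,B_K$ be disjoint blocks such that flipping any one of them at the input $w$ changes $f$. Alice writes $u_j$ in every position of $B_j$, and 0 outside the blocks. Given $U\subseteq[K]$, Bob makes $y_i(x_i)=w_i\oplus x_i$ when $i\in B_j$ for some $j\in U$, and $y_i(x_i)=w_i$ otherwise. Every bit of the resulting function of $u_U$ is sensitive at the all-zero input.
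\end{proof}

\subsection{A quadratic separation}

The exponent 3 in Theorem~\ref{thm:rank} cannot be replaced by a number below 2. This follows from the familiar AND-OR tree. Take $n=2k^2$ variables $z_{ij},z'_{ij}$ with $i,j\in[k]$, let $h_{ij}=z_{ij}+z'_{ij}-z_{ij}z'_{ij}$, and put
\[
f=1-\prod_{i=1}^k\Bigl(1-\prod_{j=1}^kh_{ij}\Bigr).
\]
The AND-function $F$ of $f$ has rank $\mon(f)=(3^k+1)^k-1$. On the other hand, the polynomials
\[
\sum_i\prod_jh_{ij}\qquad\text{and}\qquad\prod_i\sum_j(1-h_{ij})
\]
have the same zeros as $f$ and $\overline f$, respectively. They have at most $k3^k$ and $(3k+1)^k$ monomials, and each monomial evaluated at $x\wedge y$ is a matrix of rank 1. Hence $q(F)=O(k\log k)$, while $\log\rank(F)\ge k^2$.

\section{Future work}

Both bounds in~\eqref{eq:questions} remain open. A proof of the first would lower the exponent 3 in Theorem~\ref{thm:rank} to the optimal 2, and the exponent 9 in Theorem~\ref{thm:and} to 6. By Theorem~\ref{thm:lift}, it would also give the second bound for all functions $f\circ\IND_m$ with $m\ge n^2$.

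For arbitrary two-party functions, Theorem~\ref{thm:rank} suggests a question that does not obviously require the log-rank conjecture:
\[
\log\rank(F)\stackrel{?}{\le}q(F)^{O(1)}.
\]
A positive answer would make the polynomial form of de Wolf's question equivalent to that conjecture. We do not know the answer even for functions of the form $f(x\oplus y)$.

Finally, the results of section~\ref{sec:det} use nondeterministic matrices for both $F$ and $\overline F$. It would be interesting to have one-sided versions. Does $\nrank(f\circ\IND_m)\ge2^{\Omega(\ndeg(f))}$ hold for some constant $m$ and all $f$? And does an AND-function of small nondeterministic rank always come from a polynomial with few monomials and the same zeros as $f$?

\appendix
\section{From monomials to protocols}

We prove Lemma~\ref{lem:KLMY} by the argument of~\cite{KLMY}. Let $\tau$ be the largest number with the following property: for some $w$, there is a probability distribution on the sets sensitive at $w$ under which each variable appears with probability at most $1/\tau$. We have $1\le\tau\le n$.

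If $w$ is any point and $R$ is a random set containing each variable with probability at most $\varepsilon$, then
\begin{equation}\label{eq:stable}
\Pr[f(w\cup R)\ne f(w)]\le\varepsilon\tau .
\end{equation}
Indeed, suppose this event has probability $\pi>0$. Conditioned on it, $R\setminus w$ is sensitive at $w$ and contains each variable with probability at most $\varepsilon/\pi$. So $\pi/\varepsilon\le\tau$.

\begin{lemma}\label{lem:tau}
$\tau=O(\mbs(f)^2)$.
\end{lemma}

\begin{proof}
Take a point $w$ and a distribution that attain $\tau$. Draw $s=\lfloor\sqrt\tau/4\rfloor$ independent sets $B_1,\dots,B_s$ from the distribution, and let $R$ consist of the variables that lie in at least two of them. Each variable is in $R$ with probability at most $\binom s2/\tau^2\le1/(32\tau)$. By~\eqref{eq:stable}, $f(w\cup R)=f(w)$ except with probability $1/32$.

Fix $j$. We have $R\cup B_j=R_j\cup B_j$, where $R_j$ consists of the variables in at least two of the sets other than $B_j$. Since $R_j$ is independent of $B_j$, we can apply~\eqref{eq:stable} at the point $w\cup B_j$. It gives $f(w\cup R\cup B_j)=f(w\cup B_j)$ except with probability $1/32$.

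So each set $B_j\setminus R$ is sensitive at $w\cup R$ with probability at least $15/16$. These sets are pairwise disjoint, and hence $\mbs(f)\ge15s/16$. The lemma follows from $\tau<16(s+1)^2$ and $\mbs(f)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KLMY}]
We first build a decision tree for $f$ in which every path has few answers equal to 0. Suppose the answers so far leave a nonconstant polynomial, and let $w$ be the set of variables found to be 1. Each nonconstant monomial $T$ of the remaining polynomial contains an inclusion-minimal nonconstant monomial $B(T)$, and $B(T)$ is sensitive at $w$. Choose $T$ uniformly at random. By the definition of $\tau$, some variable lies in $B(T)$, and hence in $T$, with probability at least $1/\tau$. The tree queries that variable.

An answer 0 multiplies the number of nonconstant monomials by at most $1-1/\tau$, and an answer 1 does not increase this number. So every path has at most $\tau\ln\mon(f)+1$ answers equal to 0.

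Alice and Bob run this tree on $x\wedge y$ in phases. From the current node, both know the path obtained by answering 1 to every query, and it has length at most $n$. Each announces the first position on this path at which their own bit is 0, or that there is none. This costs $2\lceil\log(n+1)\rceil$ bits, and it takes them either past the next answer 0 or to a leaf. There are at most $\tau\ln\mon(f)+2$ phases, and Lemma~\ref{lem:tau} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, The Shannon capacity of a union, \emph{Combinatorica}, 18 (1998), pp.~301--310.

\bibitem{BBCDL} S.~K. Bhattacharya, F.~Byramji, A.~Chattopadhyay, Y.~Dahiya, and S.~Lovett, Quantum-classical equivalence for AND-functions, arXiv:2606.03249, 2026.

\bibitem{BdW} H.~Buhrman and R.~de Wolf, Communication complexity lower bounds by polynomials, in \emph{Proc.\ 16th IEEE Conference on Computational Complexity}, 2001, pp.~120--130.

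\bibitem{CDL} A.~Chattopadhyay, Y.~Dahiya, and S.~Lovett, Exact versus approximate representations of Boolean functions in the De Morgan basis, preprint, 2025.

\bibitem{GHIS} M.~G\"o\"os, N.~Harms, V.~Imbach, and D.~Sokolov, Sign-rank of $k$-Hamming distance is constant, in \emph{Proc.\ 66th IEEE FOCS}, 2025.

\bibitem{GLMWZ} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman, Rectangles are nonnegative juntas, \emph{SIAM J. Comput.}, 45 (2016), pp.~1835--1869.

\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson, Deterministic communication vs.\ partition number, \emph{SIAM J. Comput.}, 47 (2018), pp.~2435--2450.

\bibitem{Haemers} W.~Haemers, On some problems of Lov\'asz concerning the Shannon capacity of a graph, \emph{IEEE Trans.\ Inform.\ Theory}, 25 (1979), pp.~231--232.

\bibitem{KLMY} A.~Knop, S.~Lovett, S.~McGuire, and W.~Yuan, Log-rank and lifting for AND-functions, in \emph{Proc.\ 53rd ACM STOC}, 2021, pp.~197--208.

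\bibitem{KKWY} R.~Kothari, M.~Kovacs-Deak, D.~Wang, and R.~Z. Yang, Rational degree is polynomially related to degree, arXiv:2601.08727, 2026.

\bibitem{Mid} G.~Midrij\=anis, Exact quantum query complexity for total Boolean functions, arXiv:quant-ph/0403168, 2004.

\bibitem{PR} T.~Pitassi and R.~Robere, Lifting Nullstellensatz to monotone span programs over any field, in \emph{Proc.\ 50th ACM STOC}, 2018, pp.~1207--1219.

\bibitem{RS26} S.~Rajagopalan and N.~Saurabh, On non-deterministic representation of Boolean functions, arXiv:2611.11966, 2026.

\bibitem{RM} R.~Raz and P.~McKenzie, Separation of the monotone NC hierarchy, \emph{Combinatorica}, 19 (1999), pp.~403--435.

\bibitem{RazS} A.~A. Razborov and A.~A. Sherstov, The sign-rank of AC$^0$, \emph{SIAM J. Comput.}, 39 (2010), pp.~1833--1855.

\bibitem{Sauer} N.~Sauer, On the density of families of sets, \emph{J. Combin.\ Theory Ser.~A}, 13 (1972), pp.~145--147.

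\bibitem{Shelah} S.~Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.}, 41 (1972), pp.~247--261.

\bibitem{Sherstov} A.~A. Sherstov, The pattern matrix method, \emph{SIAM J. Comput.}, 40 (2011), pp.~1969--2000.

\bibitem{SZ} Y.~Shi and Y.~Zhu, Quantum communication complexity of block-composed functions, \emph{Quantum Inf.\ Comput.}, 9 (2009), pp.~444--460.

\bibitem{Smolensky} R.~Smolensky, On representations by low-degree polynomials, in \emph{Proc.\ 34th IEEE FOCS}, 1993, pp.~130--138.

\bibitem{dW} R.~de Wolf, Nondeterministic quantum query and communication complexities, \emph{SIAM J. Comput.}, 32 (2003), pp.~681--699.

\end{thebibliography}

\end{document}
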